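\documentclass[11pt]{amsart}
\usepackage[top=1.2in, bottom=1.5in, left=1.4in, right=1.4in]{geometry}
\usepackage{amsfonts, amssymb, amsmath}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Maximal non-central sections of the regular simplex]
{Maximal non-central sections of the regular simplex: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Volume, non-central section, simplex, divided difference}
\subjclass[2020]{Primary: 52A38, 52A40. Secondary: 41A15, 52A20}

\begin{abstract}
We give a short proof of K\"onig's theorem that, for $n \ge 5$ and
$t \ge \sqrt{\frac{n-2}{3(n+1)}}$, the largest hyperplane sections of the
regular $n$-simplex of side-length $\sqrt 2$ at distance $t$ from its centroid
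are parallel to a facet. We also prove his result for $n=4$, where the maximal
direction changes at $t \simeq 0.3877$. The method extends the first statement
to all $t \ge (2+\sqrt 3)/\sqrt{n(n+1)}$, a bound of optimal order.
\end{abstract}

\maketitle

\section{Introduction}

Ever since Ball's cube slicing theorem \cite{B}, much work in convex geometry
has gone into finding the extremal hyperplane sections of the classical convex
bodies; see the survey of Nayar and Tkocz \cite{NT}. For the regular simplex,
the largest sections through the centroid were found by Webb \cite{W} and the
smallest ones, recently, by Ambrus and G\'argy\'an \cite{AG}.

\medskip

Hyperplanes at a given distance $t>0$ from the centroid are less well
understood. For large $t$, the maximal sections are known for the cube, by
Moody, Stone, Zach and Zvavitch \cite{MSZZ}, and for the cross-polytope, by Liu
and Tkocz \cite{LT}. For the simplex, small distances were studied by Dirksen
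\cite{D} and by Brazitikos and Pandis \cite{BP}. K\"onig treated the distances
at which a hyperplane can cut off only one vertex in \cite{Ko1}, and those at
which it can cut off two vertices in \cite{Ko2}. The proof in \cite{Ko2} builds
on \cite{Ko1} and requires a long series of estimates. Here we give a short
proof of the main theorem of \cite{Ko2} which uses no result of either paper.

\medskip

Let us fix the notation. Throughout, $n \ge 4$ and
$$\Delta^n := \Big\{ x \in \R^{n+1} \ \Big| \ x_j \ge 0 , \ \sum_{j} x_j = 1 \Big\},
\quad
\Sp := \Big\{ a \in \R^{n+1} \ \Big| \ \sum_{j} a_j = 0 , \ \sum_{j} a_j^2 = 1 \Big\}.$$
For $a \in \Sp$ and $t>0$, the hyperplane $\langle a,x \rangle = t$ has distance
$t$ from the centroid of $\Delta^n$. We want to maximize
$$A(a,t) := \vol_{n-1} \big( \{ x \in \Delta^n \ | \ \langle a,x \rangle = t \} \big)$$
over $a \in \Sp$. For $1 \le k \le n$ put
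$$t_k := \sqrt{\frac{n-k+1}{k(n+1)}} \ , \qquad r := t_n = \frac 1 {\sqrt{n(n+1)}} \ .$$
Thus $r$ is the inradius and $t_1 = nr$ the circumradius of $\Delta^n$. Let
$a^{(k)} \in \Sp$ be the vector whose first $k$ coordinates equal $t_k$ and
whose other coordinates coincide. Up to permutations, the $a^{(k)}$ are the only
vectors in $\Sp$ with just two different coordinates. Hyperplanes orthogonal to
$a^{(1)}$ are parallel to a facet.

\medskip

{\bf Convention.} Since $A(\cdot,t)$ is symmetric, we list the coordinates of a
given $a \in \Sp$ in the order $a_1 \ge \dots \ge a_{n+1}$. We write
$b_j := a_j - t$ and $b := (b_1,\dots,b_{n+1})$.

\medskip

The first of our two results is Theorem 1.1 of \cite{Ko2}.

\begin{theorem}[K\"onig]\label{th1}
Let $\sqrt{\frac{n-2}{3(n+1)}} = t_3 \le t < t_1 = \sqrt{\frac n {n+1}}$.

{\rm (a)} If $n \ge 5$, then for all $a \in \Sp$
$$A(a,t) \le A(a^{(1)},t) = \frac{\sqrt{n+1}}{(n-1)!}
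\Big( \frac n {n+1} \Big)^{n/2} (t_1 - t)^{n-1} ,$$
with equality only for the permutations of $a^{(1)}$.

{\rm (b)} Let $n=4$. The equation $27 (t+t_3)(t_2-t)^2 = 4 (t_1-t)^3$ has exactly
one solution $\tilde t \simeq 0.3877$ in $(t_3,t_2)$. Up to permutations, the
only maximizer of $A(\cdot,t)$ is $a^{(2)}$ if $t < \tilde t$ and $a^{(1)}$ if
$t > \tilde t$. For $t = \tilde t$, both vectors are maximizers.
\end{theorem}

The endpoint $t=t_1$ is trivial: only the permutations of $a^{(1)}$ give
non-empty sections, and these are vertices. Our method also gives the following
result, which enlarges the range of $t$ for all $n \ge 8$ and which seems to be
new.

\begin{theorem}\label{th2}
The conclusion of Theorem \ref{th1} {\rm (a)} holds whenever
$(2+\sqrt 3)\, r \le t < t_1$.
\end{theorem}

The order $1/n$ of this bound cannot be improved, since $a^{(1)}$ is a local
minimum for $0 \le t < \frac{2n+1}{n+2}\, r$, see \cite[Proposition 1.3]{Ko1}.

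\medskip

The proofs rest on one observation, Proposition \ref{prop3.1}. At a critical
point of $A(\cdot,t)$, any two different $b_j$ of the same sign lie on opposite
sides of a single number $\xi$, which is an explicit rational function of $b$.
For $n \ge 5$, two elementary estimates of $\xi$ then leave only the $a^{(k)}$
as critical points with $A>0$, and Rolle's theorem decides between these. No
volumes have to be estimated.

Reducing the number of different coordinates by Lagrange multipliers is the
strategy of \cite{Ko1} and \cite{Ko2}. The closest relative of Proposition
\ref{prop3.1} is a theorem of Ambrus and G\'argy\'an \cite{AG}, proved by
counting zeros of Laplace transforms: for $t=0$, a critical vector has at most
three different non-zero coordinates. Like them, we use a second derivative test
along arcs of such vectors, though only for $n=4$. Homogeneity, which is the
source of $\xi$, was combined with the Lagrange equations also in \cite{BP}.

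\medskip

Chapter 2 expresses $A(a,t)$ as a divided difference, and chapter 3 contains the
key proposition and three lemmas. Theorems \ref{th1} (a) and \ref{th2} are proved
in chapter 4, and Theorem \ref{th1} (b) in chapter 5.

\section{The section volume as a divided difference}

We recall the standard facts on divided differences, see \cite{dB}. For distinct
nodes,
$$[x_0,\dots,x_m]\, g = \sum_j \frac{g(x_j)}{\prod_{k \ne j} (x_j - x_k)} \ .$$
This extends continuously to repeated nodes if $g$ is $C^{k-1}$ near each
$k$-fold node. If $g$ is $C^k$ near each $k$-fold node, the extension is $C^1$,
and its derivative in $x_j$ is $[x_0,\dots,x_m,x_j]\, g$. If $P$ is the Hermite
interpolation polynomial of $g$ at these nodes, of degree $\le m$, then
\begin{equation}\label{eq2.1}
g(x) - P(x) = (x-x_0) \cdots (x-x_m) \; [x_0,\dots,x_m,x]\, g \ .
\end{equation}
We apply this to the $C^{n-2}$-function $f(x) := x_+^{n-1} = \max(x,0)^{n-1}$. If
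$y_1,\dots,y_k > 0$ and $z_1,\dots,z_l \le 0$, with at most $n-1$ of the $z_j$
equal to zero, then
\begin{equation}\label{eq2.2}
[y_1,\dots,y_k,z_1,\dots,z_l]\, f = [y_1,\dots,y_k] \ \frac{x^{n-1}}{(x-z_1) \cdots (x-z_l)} \ .
\end{equation}
This is obvious for distinct nodes and follows in general by continuity.

Let $\sigma_k$ be the $k$-th elementary symmetric function of
$b_1,\dots,b_{n+1}$, and let $s := t/r$. For $a \in \Sp$, Newton's identities give
\begin{equation}\label{eq2.3}
2 \sigma_2 = s^2 - 1 \ , \qquad 6 \sigma_3 = 2 \sum_j a_j^3 - (n-1)(s^3 - 3s)\, r \ .
\end{equation}

The next formula goes back to Curry and Schoenberg \cite{CS}; in the present
setting it is due to Webb \cite{W} and Dirksen \cite{D}.

\begin{proposition}\label{prop2.1}
For $a \in \Sp$ and $t>r$ we have
\begin{equation}\label{eq2.4}
A(a,t) = \frac{\sqrt{n+1}}{(n-1)!} \, F(b) \ , \qquad F(b) := [b_1,\dots,b_{n+1}]\, f \ .
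\end{equation}
This is continuous in $(a,t)$, and positive if and only if $b_1>0$. If $b_1>0$,
at most $n-2$ of the $b_j$ vanish, and $F$ is $C^1$ near $b$.
\end{proposition}

\begin{proof}
For distinct $a_j$, the Hermite--Genocchi formula
$[a_1,\dots,a_{n+1}]\, g = \frac 1 {\sqrt{n+1}} \int_{\Delta^n} g^{(n)}(\langle a,x \rangle) \, dx$,
see \cite{dB}, yields
$$[a_1,\dots,a_{n+1}]\, (x-t)_+^n = \frac{n!}{\sqrt{n+1}} \,
\vol_n \big( \{ x \in \Delta^n \ | \ \langle a,x \rangle > t \} \big) \ .$$
Differentiating in $t$ we get \eqref{eq2.4}. Since $\sigma_2>0$ by \eqref{eq2.3},
at most $n-1$ of the $b_j$ vanish, and so the hyperplane never contains a facet.
Hence both sides of \eqref{eq2.4} are continuous, and they agree on all of $\Sp$.
Also, $A(a,t)>0$ exactly if the hyperplane meets the relative interior of
$\Delta^n$. As $b_{n+1}<0$, this means $b_1>0$. In that case $\sigma_2>0$ requires
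a third non-zero $b_j$, and the smoothness of $F$ follows from $f \in C^{n-2}$.
\end{proof}

The value of $A(a^{(1)},t)$ in Theorem \ref{th1} follows from \eqref{eq2.2} with
$k=1$. We call $a \in \Sp$ a {\it critical point} if $A(a,t)>0$ and the
differential of $A(\cdot,t)$ on $\Sp$ vanishes at $a$. For $r<t<t_1$, maximizers
exist and are critical points. At a critical point there are Lagrange multipliers
$\lambda, \mu \in \R$ with
\begin{equation}\label{eq2.5}
[b_1,\dots,b_{n+1},b_j]\, f = \lambda b_j + \mu \ , \qquad j = 1,\dots,n+1 \ .
\end{equation}

\section{Auxiliary results}

For $a \in \Sp$ and $t>r$ define
$$\omega(x) := \prod_{j=1}^{n+1} (x-b_j) \ , \qquad \xi := - \frac{\sigma_3}{\sigma_2} \ .$$

\begin{proposition}\label{prop3.1}
Let $t>r$ and let $a$ be a critical point.

{\rm (i)} If some $b_j$ vanishes, then $\xi = 0$.

{\rm (ii)} If $b_i < b_j$ are both positive or both negative, then
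$b_i < \xi < b_j$ and
\begin{equation}\label{eq3.1}
\int_{b_i}^{b_j} (x - \xi) \, \frac{\omega(x)}{x^n} \, dx = 0 \ .
\end{equation}
\end{proposition}

\begin{proof}
Let $P$ interpolate $f$ at $b_1,\dots,b_{n+1}$ and put
$Q := P + (\lambda x + \mu) \, \omega$, a polynomial of degree $\le n+2$. By
\eqref{eq2.1} and \eqref{eq2.5}, $f-Q$ and its first $m$ derivatives vanish at
each $m$-fold node $b_j$. Since $x f' - (n-1) f = 0$, the polynomial
$$D := x \, Q' - (n-1) \, Q$$
has a zero of order $\ge m$ at each $m$-fold node $b_j \ne 0$. If $0$ is an
$m$-fold node, then $m \le n-2$, so $x^{m+1}$ divides $Q$ and hence $D$. Therefore
$$D = (\nu x + \nu_0) \, \omega$$
for some $\nu, \nu_0 \in \R$, with $\nu_0 = 0$ if some $b_j$ vanishes. Moreover
$D \not\equiv 0$, for otherwise $Q$ would be a multiple of $x^{n-1}$, whereas
$Q(b_1) \ne 0 = Q(b_{n+1})$.

By its definition, $D$ has no term $x^{n-1}$. This means
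$\nu_0 \sigma_2 - \nu \sigma_3 = 0$, so that
$$D = \nu \, (x - \xi) \, \omega \ , \qquad \nu \ne 0 \ .$$
This proves (i). The function $Q/x^{n-1}$ equals $1$ at the positive nodes and $0$
at the negative ones, and its derivative is $D/x^n$. This proves \eqref{eq3.1}.
Between neighboring nodes $\omega$ has constant sign, so $x-\xi$ must change sign
there.
\end{proof}

To use this, we need to locate $\xi$ and the largest $b_j$.

\begin{lemma}\label{lem1}
Let $a \in \Sp$. Then $a_1 + \dots + a_k \le k t_k$ for $1 \le k \le n$. If
$t \ge t_3$, then
\begin{equation}\label{eq3.2}
b_1 + b_2 + b_3 \le 0 \ , \qquad
c := - \frac{b_3 + \dots + b_{n+1}}{n-1} \ge 2 (b_1 + b_2) \ .
\end{equation}
In particular, $b_3<0$ if $t \ge t_3$ and $b_1>0$.
\end{lemma}

\begin{proof}
We have $a_1 + \dots + a_k = k t_k \langle a, a^{(k)} \rangle \le k t_k$. The case
$k=3$ gives the first inequality in \eqref{eq3.2}. Since
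$c = t + \frac{a_1+a_2}{n-1}$, the case $k=2$ gives
$$c - 2(b_1+b_2) = 5 t - \frac{2n-3}{n-1} (a_1+a_2) \ge 5 t_3 - \frac{2(2n-3)}{n-1} \, t_2 \ .$$
This is non-negative because $25(n-1)(n-2) - 6(2n-3)^2 = (n-4)(n+1) \ge 0$.
\end{proof}

\begin{lemma}\label{lem2}
If $a \in \Sp$ and $s = t/r > 1$, then
$\ \xi \ge \dfrac{(s-2)(s+1)}{3(s-1)} \, (n-1) \, r$.
\end{lemma}

\begin{proof}
Since $a_j \le t_1 = nr$, we have
$0 \ge \sum_j (a_j - nr)(a_j + r)^2 = \sum_j a_j^3 - (n-1) r$; this is Wilkins'
bound for the skewness \cite{Wi}. Insert it into \eqref{eq2.3} and use
$s^3 - 3s - 2 = (s-2)(s+1)^2$.
\end{proof}

The last lemma saves us from comparing the volumes $A(a^{(k)},t)$.

\begin{lemma}\label{lem3}
Let $T>r$. Suppose that for every $t \in [T,t_1)$, all critical points have only
two different coordinates. Then for these $t$, the maximizers of $A(\cdot,t)$ are
exactly the permutations of $a^{(1)}$.
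\end{lemma}

\begin{proof}
Every maximizer is a permutation of some $a^{(k)}$ with $t<t_k$. It therefore
suffices to show that $\delta(t) := A(a^{(1)},t) - A(a^{(k)},t)$ is positive for
$k \ge 2$ and $T \le t < t_k$. Since $\delta$ is continuous and $\delta(t_k)>0$,
we only have to exclude zeros.

Suppose that $\delta(t)=0$. The normalized convex combinations of $a^{(1)}$ and
$a^{(k)}$ form an arc in $\Sp$, on which $a_1 \ge t_k > t$. By Rolle's theorem,
the derivative of $A(\cdot,t)$ along the arc vanishes at an inner point $a$. Here
$$a_1 > a_2 = \dots = a_k > a_{k+1} = \dots = a_{n+1} \ .$$
By symmetry, $\nabla F(b)$ is constant on each of these three blocks of indices.
The space of all such vectors has an orthogonal basis consisting of
$(1,\dots,1)$, $a$ and the tangent to the arc. So $\nabla F(b)$ is a combination
of the first two, and $a$ is a critical point with three different coordinates.
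This contradicts the assumption.
\end{proof}

\section{Proof of Theorems \ref{th1} (a) and \ref{th2}}

In both cases we verify the assumption of Lemma \ref{lem3}. Let $a$ be a critical
point.

\begin{proof}[Proof of Theorem \ref{th1} {\rm (a)}]
For $n \ge 5$ and $t \ge t_3$ we have $s^2 \ge n(n-2)/3 > 4$, so $\xi>0$ by Lemma
\ref{lem2}. By Proposition \ref{prop3.1}, no $b_j$ vanishes and all negative $b_j$
coincide. Since $b_3<0$, either $a$ has only two different coordinates, or
$$b = (b_1, b_2, -c, \dots, -c) \ , \qquad b_1 > b_2 > 0 \ .$$
Assume the latter, and put $h := (b_1+b_2)/2$ and $m := n-1$. By \eqref{eq3.1},
$\xi$ is the mean of $x$ over $[b_2,b_1]$ with respect to the weight
$$(b_1 - x)(x - b_2) \cdot \frac{(1 + c/x)^m}{x} \ .$$
The first factor is symmetric about $h$ and the second is strictly decreasing.
Hence $\xi < h$. On the other hand,
$$\sigma_2 = \tbinom m 2 c^2 - 2mch + b_1 b_2 \ , \qquad
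-\sigma_3 = \tbinom m 3 c^3 - 2 \tbinom m 2 c^2 h + mc \, b_1 b_2 \ ,$$
and therefore
$$\sigma_2 \, (\xi - h) = mc \, \Big[ \frac{m-1} 6 \, c \, \big( (m-2) c - 9h \big) + 2 h^2 \Big]
+ (mc - h) \, b_1 b_2 \ .$$
By \eqref{eq3.2}, $c \ge 4h$. So the square bracket is positive for $m \ge 5$, and
for $m=4$ it equals $(c-4h)(c-h/2) \ge 0$. The last term is positive. Thus
$\xi>h$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
For $s \ge 2+\sqrt 3$ we have $(s-2)(s+1) \ge 3(s-1)$. Lemmas \ref{lem2} and
\ref{lem1} give $\xi \ge (n-1) r > t_1 - t \ge b_1 > 0$. By Proposition
\ref{prop3.1}, no $b_j$ vanishes, and all $b_j$ of the same sign coincide.
\end{proof}

\section{Dimension $n=4$}

Now $t_3 = \sqrt{2/15}$, $t_2 = \frac 3 2 t_3$ and $t_1 = \sqrt 6 \, t_3$. Here
there can be critical points with three different coordinates, and we show that
they are not maximizers.

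\begin{proof}[Proof of Theorem \ref{th1} {\rm (b)}]
Let $t_3 \le t < t_1$ and let $a$ be a maximizer, so that $b_1 > 0 > b_3$.

\medskip

i) We claim that $b_3 = b_4 = b_5$. Otherwise Proposition \ref{prop3.1} gives
$b_5 < \xi < b_3 < 0$, and then also that $b_2 = b_3$ or $b_2 = b_1$.

Suppose that $b_2 = b_3$. Then $F(b) = b_1^3 / \prod_{j \ge 2} (b_1 - b_j)$ by
\eqref{eq2.2}. As in \cite{Ko2}, we perturb three coordinates. Let
$g(x) := (x-b_3)^2 (x-b_5)$. Since $b_3>b_5$, the polynomial $g - \varepsilon$ has
three negative zeros for small $\varepsilon>0$. They have the same sum and the
same sum of squares as $b_2, b_3, b_5$. Putting them in place of these three
numbers keeps $a$ in $\Sp$ and multiplies $F$ by
$g(b_1)/(g(b_1) - \varepsilon) > 1$, which is impossible.

Suppose that $b_2 = b_1$. Take the second divided difference of \eqref{eq2.5} at
the three different nodes $b_1, b_3, b_5$. With \eqref{eq2.2} we get
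$$0 = [b_1,\dots,b_5,b_1,b_3,b_5]\, f = \tfrac 1 2 R''(b_1) \ , \quad
R(x) := \frac{x^3}{(x-b_3)^2 (x-b_4) (x-b_5)^2} \ .$$
Put $z_j := -b_j/b_1$ and
$U := \frac 2 {1+z_3} + \frac 1 {1+z_4} + \frac 2 {1+z_5}$. Then
$b_1 (\ln R)'(b_1) = 3 - U$ and $b_1^2 (\ln R)''(b_1) > -3$, so that
$$b_1^2 \, R''(b_1) / R(b_1) > (3-U)^2 - 3 \ .$$
By \eqref{eq3.2}, $2 \le z_3 \le z_4 \le z_5$ and $z_3 + z_4 + z_5 \ge 12$. Being
convex and decreasing in each variable, $U$ attains its maximum on this polyhedron
at one of the vertices $(2,2,8)$, $(2,5,5)$, $(4,4,4)$. Hence
$U \le \frac{11} 9 < 3 - \sqrt 3$ and $R''(b_1)>0$, again a contradiction.

\medskip

ii) Thus $a$ lies on the arc from $a^{(2)}$ to $a^{(1)}$. We claim that it is an
endpoint. The inner points are described by $x := a_1 - a_3$ and $y := a_2 - a_3$,
where
$$x > y > 0 \ , \qquad 4x^2 - 2xy + 4y^2 = 5 \ .$$
For them $c = t + \frac{x+y} 5$ and $b = (x-c,y-c,-c,-c,-c)$. If $b_1>0$, then
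\eqref{eq2.2} gives
\begin{equation}\label{eq5.1}
F = \frac{(1 - c/x)^3 - (1 - c/y)_+^3}{x-y} \ .
\end{equation}

Suppose that the maximizer is an inner point with $b_2 \le 0$. Move along the arc
with velocity $\dot x = 4y - x$, $\dot y = y - 4x$. Then $\dot b_1 = 3y$ and
$\dot b_2 = -3x < 0$. So the formula $F = b_1^3 / (x^3 (x-y))$ remains valid, and
$$\dot F = 3 y F K \ , \qquad K := \frac 3 {b_1} - \frac 4 x - \frac 2 {x-y} \ .$$
At the maximizer $K=0$, that is, $\frac 3 {b_1} = \frac{6x-4y}{x(x-y)}$. At this
point
$$\dot K = - \frac{9y}{b_1^2} + \frac{4(4y-x)}{x^2} + \frac{6(x+y)}{(x-y)^2}
= \frac{2 (x^2 - 3xy + 6y^2)}{x (x-y)^2} > 0 \ .$$
Hence $F$ strictly increases as we move on, which is impossible.

At inner points with $b_2>0$ we use $p := x+y$ as the parameter. Put
$q := xy = (4p^2-5)/10$ and $w := cp/q$. Then \eqref{eq5.1} reads
$$F = \frac{3c} q - \frac{3 c^2 p}{q^2} + \frac{c^3 (p^2-q)}{q^3} \ .$$
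Since $dc/dp = 1/5$ and $dq/dp = 4p/5$, we obtain
\begin{align*}
5q \, \frac{dF}{dp} & = 3 - 18 w + 27 w^2 - 12 w^3 + 18 (w-1) \frac{c^2} q \\
& = 3 w^2 (w-1) \Big[ \frac{6q}{p^2} - \Big( 1 - \frac 1 w \Big) \Big( 4 - \frac 1 w \Big) \Big] \ .
\end{align*}
By \eqref{eq3.2}, $c > b_1 > b_2$, so $w = \frac c {c+b_1} + \frac c {c+b_2} > 1$.
As $p$ grows, $q/p^2$ increases and
$w = \big( \frac t p + \frac 1 5 \big) \frac{p^2} q$ decreases. Thus the square
bracket is strictly increasing in $p$, and $F$ has no local maximum on this part
of the arc either.

\medskip

iii) So $a = a^{(1)}$ or $a = a^{(2)}$. By \eqref{eq2.2}, the corresponding values
of $F$ are $\frac{16}{25} (t_1-t)^3$ and $\frac{108}{25} (t+t_3)(t_2-t)_+^2$. Hence
$$\rho(t) := \frac{A(a^{(2)},t)}{A(a^{(1)},t)} = \frac{27 \, (t+t_3)(t_2-t)_+^2}{4 \, (t_1-t)^3} \ .$$
We have $\rho(t_3) = \big( \frac 3 {2(\sqrt 6 - 1)} \big)^3 > 1$, and $\rho(t)=0$
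for $t \ge t_2$. For $t_3 \le t < t_2$,
$$(\ln \rho)'(t) = \frac 1 {t+t_3} + \frac 3 {t_1-t} - \frac 2 {t_2-t}
< \frac 1 {0.7} + \frac 3 {0.34} - \frac 2 {0.19} < 0 \ .$$
Therefore $\rho$ takes the value $1$ at exactly one point
$\tilde t \in (t_3,t_2)$, with $\rho>1$ to the left of $\tilde t$ and $\rho<1$ to
the right.
\end{proof}

\end{document}
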